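\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\bm\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\pp}{\bm p\cdot\bm p'}
\allowdisplaybreaks

\title{\bf Longitudinal Heavy Quark Diffusion in Strong Magnetic Fields at Arbitrary Screening Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the complete order-$\alpha_s^2$ momentum diffusion coefficient $\kappa_\parallel$ of a static heavy quark along a strong magnetic field, $eB\gg T^2$, without the usual restriction $\alpha_s eB\ll T^2$. For massless light quarks it equals $\alpha_s^2T^3$ times a function of $m/T$, where $m\sim\sqrt{\alpha_s eB}$ is the screening mass. We give this function as an explicit convergent integral. It describes scattering among three normal modes: a massless gluon, a massive plasmon and a colored chiral magnetic wave. For $m\ll T$ we recover the known logarithm and determine the next-to-leading order term, of relative size $m/T$. For $m\gg T$ screening does not switch off the diffusion. Backscattering of chiral magnetic waves makes $\kappa_\parallel$ saturate at a value that we find in closed form. This plateau is approached from below, so $\kappa_\parallel$ is not monotonic in $B$.
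\end{abstract}

\section{Introduction}

The quark-gluon plasma formed in a non-central heavy ion collision is exposed to an intense magnetic field. Charm and bottom quarks are produced early enough to experience this field, so their transport coefficients may record its effect on the plasma.

The weak coupling calculation for $eB\gg T^2$ is due to Fukushima, Hattori, Yee and Yin~\cite{FHYY}. Light quarks then occupy the lowest Landau level (LLL) and generate the screening mass
\be
m^2=4\alpha_sT_RQ_{\rm em}\,\frac{eB}{2\pi}\,,\qquad Q_{\rm em}=\sum_f|q_f|\,,
\ee
with $T_R=1/2$ for fundamental quarks. A massless LLL quark cannot pass longitudinal momentum to a static charge in a single Coulomb scattering. The coefficient $\kappa_\parallel$ is therefore much smaller than its transverse counterpart $\kappa_\perp$, and it sets the size of the drag anisotropy. Let us write
\be
\kappa_\parallel=\frac{g^4C_RN_cT^3}{18\pi}\,F(m/T)\,,
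\label{Fdef}
\ee
where $g^2=4\pi\alpha_s$ and $C_R$ is the heavy quark Casimir. From scattering with free thermal gluons, Ref.~\cite{FHYY} found
\be
F\simeq\ln\frac{2T}{m}+\xi\,,\qquad \xi=\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\simeq-0.647\,,
\label{LO}
\ee
in the window $\alpha_seB\ll T^2\ll eB$.

Later studies have included the heavy quark velocity~\cite{Singh,BLX}, the higher Landau levels~\cite{Bandyopadhyay}, and a non-perturbative ansatz for the gluon propagator~\cite{Dey}. To our knowledge, they all describe the gluonic scatterers as free particles or through their hard thermal loop, which requires $m\ll T$. The same condition underlies the calculation of jet quenching~\cite{LMY}. It is restrictive, since Eq.~\eqref{LO} turns negative at $m\simeq1.05\,T$. At $B=0$, Caron-Huot and Moore computed the next-to-leading order (NLO) correction, of relative order $m_D/T$, and found it to be large~\cite{CHM}. We know of no corresponding result in a strong field.

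In this work we take $g\to0$ with $m/T$ fixed and arbitrary. Thermal gluons then mix with the LLL color currents by an amount of order one, and both propagators and vertices must be resummed. The calculation remains tractable because the anomaly gives a closed wave equation for the longitudinal chromoelectric field.

Our main result is the full function $F$, given in Eqs.~\eqref{amps}--\eqref{h}. Its limits are
\begin{align}
F&=\ln\frac{2T}{m}+\xi+C\,\frac mT+o\Big(\frac mT\Big)\,, && m\ll T\,,\label{small}\\
F&=F_\infty-\frac{4\pi^2}{5}\Big[8\sqrt3\,{\rm Cl}_2\Big(\frac\pi3\Big)-11\Big]\frac{T^2}{m^2}+O\Big(\frac{T^4}{m^4}\Big)\,, && m\gg T\,,\label{large}
\end{align}
where ${\rm Cl}_2(\theta)=\sum_{n\ge1}\sin(n\theta)/n^2$ and
\be
C\simeq1.335\,,\qquad F_\infty=\frac{7}{2\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)-\frac{\pi^2}{8}\simeq0.817\,.
\ee
The exact expression for $C$ is Eq.~\eqref{Cexact}. Scattering with free gluons, extrapolated to $m\gg T$, would give $F\propto(T/m)^4$ instead of a plateau.

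Section~\ref{sec:force} specifies the force correlator and the effective theory. In Section~\ref{sec:formalism} we find the normal modes and the low-frequency force, and in Section~\ref{sec:general} we obtain $F$. Sections~\ref{sec:large} and~\ref{sec:NLO} treat the two limits. Section~\ref{sec:aniso} discusses the drag anisotropy, and Section~\ref{sec:summary} contains a summary.

\section{Longitudinal force and effective theory}
\label{sec:force}

We place an infinitely heavy quark at the origin of a plasma with massless light quarks at zero chemical potential, and take $\bm B$ along $z$. The diffusion coefficient is~\cite{CST}
\be
\kappa_\parallel=\lim_{\Omega\to0}\int dt\,e^{i\Omega t}\langle{\cal F}(t){\cal F}(0)\rangle\,,\qquad
{\cal F}(t)=g\,t^a(t)E^a_z(t,\bm0)\,.
\label{kappa}
\ee
The generator $t^a(t)$ is parallel transported along the world line, and the average includes the heavy quark color.

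On transverse scales longer than $1/\sqrt{eB}$, each flavor supplies $|q_feB|/2\pi$ two-dimensional Dirac fermions per unit area. Their response to a gauge field is fixed to all orders in the field by the two-dimensional anomaly~\cite{PW}; see Ref.~\cite{HHY} for its use in the LLL. We use the metric $(+,-,-,-)$ and $D_\mu=\partial_\mu+ig[A_\mu,\,\cdot\,]$. The color densities $\rho_v$ of quarks moving with velocity $v=\pm1$ along $z$ obey
\be
(D_0+vD_z)\rho_v=\frac{v\,m^2}{2}E_z\,,\qquad
D_\mu F^{\mu\nu}=J^\nu+\delta^\nu_0\rho_Q\,,
\label{eom}
\ee
where $J^0=\rho_++\rho_-$, $J^z=\rho_+-\rho_-$, $\bm J_\perp=0$, and $\rho_Q$ is the heavy quark charge density. These equations resemble the kinetic form of the hard thermal loop theory~\cite{BI}. However, the anomaly does not depend on temperature, so they do not require momenta small compared with $T$.

Rescaling $A\to A/g$ shows that, at fixed $m/T$, each gluon loop costs a factor $g^2$. We compute the first non-vanishing term, of order $g^4$. The usual power counting, up to logarithms, gives the size of what is left out:
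\begin{itemize}
\item Our integrals converge at momenta of order $m$ or $T$. LLL form factors and higher Landau levels thus give relative corrections $\max(m^2,T^2)/eB\sim g^2$.
\item The gluonic Debye mass squared $\sim g^2T^2$ and the widths $\sim g^2T$ are smaller than $m^2$ and $T$, respectively, by $g^2$.
\item Our final frequency integrand is finite at $\omega=0$. The non-perturbative region $\omega\lesssim g^2T$ therefore carries a fraction $g^2$ of it.
\end{itemize}
The limits \eqref{small} and \eqref{large} are taken after $g\to0$. At small finite $g$, the term $Cm/T$ exceeds the omitted $g^2T^2/m^2$ when $m/T\gg g^{2/3}$. On the plateau, $T$ must stay far above the exponentially small scales of magnetic catalysis~\cite{MS} and the Kondo effect~\cite{OIK}.

\section{Formalism for the low-frequency force}
\label{sec:formalism}

\subsection{Normal modes}

For a wave of frequency $\omega$ and momentum $\bm k=(\bm p,k_z)$, define
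\be
P=p^2=|\bm p|^2\,,\qquad s=\omega^2-k_z^2\,,\qquad \mu^2=P+m^2\,.
\ee
In the gauge $A^0=0$, the linearized equations \eqref{eom} read $L_{ij}A^j=0$ with
\be
L_{ij}=(s-P)\delta_{ij}+k_ik_j-\frac{m^2\omega^2}{s}\,\hat z_i\hat z_j\,.
\label{L}
\ee
The last term has rank one, and the inverse is
\be
L^{-1}_{ij}=\frac{\delta_{ij}-k_ik_j/\omega^2}{s-P}+\frac{m^2\,u_iu_j}{s\,(s-P)(s-\mu^2)}\,,\qquad
\bm u=\omega\hat{\bm z}-\frac{k_z}{\omega}\bm k\,.
\ee
This is the known LLL propagator~\cite{FHYY,MS,HS} in temporal gauge. Its pole at $\omega^2=0$ is pure gauge. The other three poles in $\omega^2$ have residues $\epsilon_i\epsilon_j$, with
\be
\begin{array}{lll}
\lambda=0:&\quad\omega^2=\bm k^2\,,&\quad\eps=\hat{\bm z}\times\hat{\bm p}\,,\\[2pt]
\lambda=1:&\quad\omega^2=\bm k^2+m^2\,,&\quad\eps=(\mu^2\hat{\bm z}-k_z\bm p)/(\omega\mu)\,,\\[2pt]
\lambda=w:&\quad\omega^2=k_z^2\,,&\quad\eps=m\,\hat{\bm p}/\mu\,.
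\end{array}
\label{modes}
\ee
The corresponding values of $\bm k\cdot\eps$ are $0$, $m^2k_z/(\omega\mu)$ and $mp/\mu$.

The first two modes are the unscreened gluon and the plasmon. The third appears in Ref.~\cite{FHYY} as Landau damping confined to the light cone. It is a colored version of the chiral magnetic wave~\cite{KY}. Its energy does not depend on $\bm p$, so it is thermally populated even at $p\gg T$.

The linear field can now be written as
\be
\bm A^a=\sum_\lambda\int\frac{d^3k}{(2\pi)^3\sqrt{2\omega}}\,\eps\,\big(b^a_{\lambda\bm k}\,e^{-i\omega t+i\bm k\cdot\bm r}+{\rm h.c.}\big)\,,
\ee
and the fluctuation-dissipation relation gives each mode the occupation $n_B(\omega)$.

\subsection{Wave equation for the longitudinal field}

Acting with $D^\mu$ on the Bianchi identity gives
\be
D^2F_{\alpha\beta}=D_\alpha D^\mu F_{\mu\beta}-D_\beta D^\mu F_{\mu\alpha}+2ig[F^\mu{}_\alpha,F_{\mu\beta}]\,.
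\ee
For $F_{0z}=E_z$, the quark current enters only through $D_0J^z+D_zJ^0$, which equals $m^2E_z$ by Eq.~\eqref{eom}. Hence
\be
(D^2+m^2)E_z=2ig[E_i,F_{iz}]-D_z\rho_Q\,.
\label{wave}
\ee
All quark-loop vertices have been absorbed into the mass term.

Let us expand the force as ${\cal F}=g{\cal F}_1+g^2{\cal F}_2+\cdots$. At linear order $E_z$ solves the free Klein--Gordon equation, so ${\cal F}_1$ has no Fourier components with $|\Omega|<m$. Every term of Eq.~\eqref{kappa} that contains ${\cal F}_1$ drops out, including the virtual corrections $\langle{\cal F}_1{\cal F}_3\rangle$. Through order $g^4$, only $\langle{\cal F}_2{\cal F}_2\rangle$ remains, and it is evaluated with the linear field.

Since the linear field has $A^0=0$, the heavy quark color does not rotate at this order. The last term of Eq.~\eqref{wave} produces the screened Coulomb field, whose $z$ component is odd in $z$ and exerts no self-force. Thus ${\cal F}_2$ is determined by
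\be
(\Box+m^2)E_z^{(2)}=ig\Big\{2[E_i,F_{iz}]-2[A^j,\partial_jE_z]-[\nabla\cdot\bm A,E_z]\Big\}\,.
\label{second}
\ee

Terms that create or annihilate two modes have vanishing phase space as $\Omega\to0$. To find the others, we insert
\be
\bm A=X\eps\,e^{-i\omega t+i\bm k\cdot\bm r}+X'\eps'e^{i\omega t-i\bm k'\cdot\bm r}
\ee
with color matrices $X,X'$, and put $\bm q=\bm k'-\bm k$. The three terms in braces give $[X,X']e^{-i\bm q\cdot\bm r}$ times, respectively,
\begin{gather}
2\omega\,(q_z\,\eps\cdot\eps'-\epsilon_z'\,\bm k'\cdot\eps+\epsilon_z\,\bm k\cdot\eps')\,,\notag\\
2\omega\,(\epsilon_z'\,\bm k'\cdot\eps-\epsilon_z\,\bm k\cdot\eps')\,,\qquad
\omega\,(\epsilon_z\,\bm k'\cdot\eps'-\epsilon_z'\,\bm k\cdot\eps)\,.
\end{gather}
Their sum is $2\omega\cA$, where
\be
\cA=q_z\,\eps\cdot\eps'+\tfrac12\big(\epsilon_z\,\bm k'\cdot\eps'-\epsilon_z'\,\bm k\cdot\eps\big)\,.
\label{A}
\ee
At zero frequency, $\Box+m^2$ becomes $\bm q^2+m^2$. The coefficient of $b^b_{\lambda\bm k}b^{c\dagger}_{\lambda'\bm k'}$ in $E_z^{(2)a}(\bm0)$ is therefore $-gf^{abc}\cA/(\bm q^2+m^2)$.

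We can check Eq.~\eqref{A} by computing the scattering amplitude directly. Linearize Eq.~\eqref{eom} around a static field $A^0$ with $\rho_v=-m^2A^0/2$, and let $V=g[A^0,\,\cdot\,]$. In Eq.~\eqref{L}, $\omega$ changes to $\omega-V$ in the Yang--Mills part, while $m^2\omega^2/s$ changes to $\frac12m^2\omega\sum_v(\omega-vk_z-V)^{-1}$. The term linear in $V$ has the matrix element
\be
-2\omega V\Big(\eps\cdot\eps'+\sum_vw_vw_v'\Big)\,,\qquad w_v=\frac{m\,\epsilon_z}{2(\omega-vk_z)}\,.
\label{vertex}
\ee
Gauss's law gives $\bm k\cdot\eps=m\sum_vvw_v$, which also fixes $w_v$ on the pole $\omega=vk_z$. Since $q_zw_vw_v'=\frac12mv(\epsilon_zw_v'-\epsilon_z'w_v)$, the bracket in Eq.~\eqref{vertex} times the momentum transfer $q_z$ is exactly $\cA$.

\section{Diffusion coefficient at arbitrary screening mass}
\label{sec:general}

Wick contraction, with $f^{abc}f^{a'bc}t^at^{a'}=N_cC_R$, gives
\be
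\kappa_\parallel=g^4C_RN_c\sum_{\lambda,\lambda'}\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,2\pi\delta(\omega-\omega')\,n_B(1+n_B)\,\frac{\cA_{\lambda\lambda'}^2}{(\bm q^2+m^2)^2}\,.
\label{master}
\ee
The sum runs over nine ordered pairs, and the integrand is symmetric under exchange of the two modes. Let $\phi$ be the angle between $\bm p$ and $\bm p'$. Up to signs, Eqs.~\eqref{modes} and \eqref{A} give
\be
\begin{gathered}
\cA_{00}=q_z\cos\phi\,,\qquad
\cA_{01}=\frac{q_zk_z'p'\sin\phi}{\omega\mu'}\,,\qquad
\cA_{0w}=\frac{q_zm\sin\phi}{\mu'}\,,\\
\cA_{11}=\frac{q_z}{\omega^2\mu\mu'}\Big[\mu^2\mu'^2+k_zk_z'\,\pp+\frac{m^2}{2}(\omega^2+k_zk_z')\Big]\,,\\
\cA_{1w}=\frac{m}{\omega\mu\mu'}\Big[\frac{\mu^2p'}{2}-q_zk_zp\cos\phi\Big]\,,\qquad
\cA_{ww}=\frac{q_zm^2\cos\phi}{\mu\mu'}\,.
\end{gathered}
\label{amps}
\ee

Temperature enters only through $n_B$. From now on we measure frequencies and momenta in units of $m$, and write $Q=\bm q^2$ and $D=Q+1$. Then Eq.~\eqref{master} takes the form \eqref{Fdef} with
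\be
F(m/T)=\frac{3}{\pi^2}\int_0^\infty dx\,\frac{x^2e^x}{(e^x-1)^2}\,h\Big(\frac{xT}{m}\Big)\,,
\label{F}
\ee
\be
h(\omega)=\frac34\sum_{\lambda,\lambda'}\int d\nu_\lambda\,d\nu'_{\lambda'}\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{\cA^2_{\lambda\lambda'}}{D^2}\,.
\label{h}
\ee
The measure is $d\nu_\lambda=dk_z\,dP\,\delta_\lambda$, where
\be
\delta_0=\delta(s-P)\,,\qquad\delta_1=\delta(s-P-1)\,,\qquad\delta_w=\delta(s)\,.
\ee
This is our central result. The weight in Eq.~\eqref{F} has unit integral, so $F$ is a thermal average of the positive function $h$.

No cutoff is needed. At fixed $\omega$ the amplitudes are bounded, $D\ge1$, and the shells of modes $0$ and $1$ are compact. With one $w$ mode, the factor $1/D^2$ makes the $P$ integral converge. The $ww$ term is shown to be finite in the next section.

\section{Large screening mass}
\label{sec:large}

For $m\gg T$ we need $h$ at small $\omega$, where the plasmon is absent. The $00$ term is $O(\omega^4)$. The $0w$ and $w0$ terms together give, up to $O(\omega^4)$,
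\be
\frac32\int_{-\omega}^{\omega}dk_z\,\frac{1}{2\omega}\sum_{v=\pm}(k_z-v\omega)^2\int_0^\infty\frac{dP'}{2(P'+1)^3}=\omega^2\,.
\label{0w}
\ee

In the $ww$ term only backscattering contributes, with $q_z^2=4\omega^2$. Writing $y=\bm q_\perp^2$, we have
\be
h_{ww}=\frac32I(1+4\omega^2)\,,\quad
I(\gamma)=\int_0^\infty\frac{dy\,b(y)}{(y+\gamma)^2}\,,\quad
b(y)=\int\frac{d^2p}{\pi}\frac{\cos^2\phi}{(P+1)(P'+1)}\,.
\ee
To evaluate $b$, we use $\cos^2\phi=(P+P'-y)^2/4PP'$ and split $1/P(P+1)$ into $1/(P+\delta)-1/(P+1)$ with $\delta\to0$. We do the same for $P'$. The scalar bubbles with squared masses $(1,1)$, $(\delta,1)$ and $(\delta,\delta)$ are
\be
{\cal B}(y)=\int_0^1\frac{du}{1+u(1-u)y}\,,\qquad\frac{\ln[(1+y)^2/\delta]}{1+y}\,,\qquad\frac{\ln(y^2/\delta^2)}{y}\,.
\ee
They enter $4b$ with coefficients $(y+2)^2$, $-2(y+1)^2$ and $y^2$, and the tadpoles add $-2\ln\delta$. The regulator cancels, leaving
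\be
4b(y)=(y+2)^2{\cal B}(y)-4(1+y)\ln(1+y)+2y\ln y\,.
\label{b}
\ee
We have $b(0)=1$ and $b\simeq(\ln y)/y$ at large $y$, so $I$ is finite.

Next let $S(\gamma)=\int_0^\infty dy\,{\cal B}/(y+\gamma)$. The relation $y(y+4){\cal B}'=2-(y+2){\cal B}$ and an integration by parts give
\be
\gamma(\gamma-4)S'=(2-\gamma)S+2\ln\gamma\,.
\ee
Since $S$ grows only logarithmically as $\gamma\to0$, the solution is $S=4\,{\rm Cl}_2(\theta)/\sqrt{\gamma(4-\gamma)}$ with $\gamma=4\sin^2(\theta/2)$. In particular,
\be
S_1\equiv S(1)=\frac{4}{\sqrt3}{\rm Cl}_2\Big(\frac\pi3\Big)\simeq2.3439\,,\qquad S'(1)=-\frac{S_1}{3}\,,\qquad S''(1)=\frac23(S_1-1)\,.
\ee

We now insert Eq.~\eqref{b} into $I$. With a temporary cutoff $y<y_0$, one has $\int_0^{y_0}{\cal B}\,dy=\ln^2y_0+o(1)$. Term by term,
\begin{align}
4I(1)&=\Big(\ln^2y_0+\frac73S_1\Big)-2\ln^2y_0+\Big(\ln^2y_0-\frac{\pi^2}{3}\Big)=\frac{7S_1-\pi^2}{3}\,,\\
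-2I'(1)&=\Big(2S_1-\frac13\Big)-4+1=2S_1-\frac{10}{3}\,.
\end{align}
Adding Eq.~\eqref{0w}, we obtain
\be
h(\omega)=\frac{7S_1-\pi^2}{8}-(6S_1-11)\,\omega^2+O(\omega^4)\,.
\ee
The average of $x^2$ in Eq.~\eqref{F} is $4\pi^2/5$, and Eq.~\eqref{large} follows.

The origin of the plateau is simple. Screening suppresses the squared amplitude by $1/m^4$. But chiral magnetic waves with $p,p'\sim m$ cost no more energy than those with $p=0$, and their transverse phase space grows as $m^4$.

The function $F$ is positive and continuous, and it diverges as $m/T\to0$. Because $6S_1>11$, it approaches $F_\infty$ from below. Hence $F$ has a strictly positive minimum at a finite value of $m/T$. At fixed $g$ and $T$, $\kappa_\parallel$ first falls with $B$ and eventually rises again.

\section{Next-to-leading order at small screening mass}
\label{sec:NLO}

We will see that $h\to\ln2\omega-1$ at large $\omega$, and that the integral of the remainder converges. The thermal average of $\ln2\omega-1$ is Eq.~\eqref{LO}. The weight $x^2e^x/(e^x-1)^2$ decreases monotonically from one, so by Abel's test it can be set to one in the remainder as $m/T\to0$. This gives Eq.~\eqref{small} with
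\be
C=\frac{3}{\pi^2}\int_0^\infty d\omega\,\big[h(\omega)-\ln2\omega+1\big]\,.
\ee
Equivalently, $C=(3/\pi^2)\,{\rm FP}\!\int h\,d\omega$, where FP denotes the constant term in the expansion for a large upper limit. The rest of this section evaluates this number.

\subsection{Sum over modes}

Define $W=\omega^2$, $Z=W-1$, and
\be
\Delta_\alpha=\frac{\delta_\alpha-\delta_w}{P+\alpha}\quad(\alpha=0,1)\,,\qquad\Delta=\Delta_1-\Delta_0\,.
\ee
From Eq.~\eqref{modes},
\be
\begin{gathered}
\sum_\lambda\delta_\lambda\,\epsilon_i\epsilon_j=\delta_0(\delta_{ij}-\hat z_i\hat z_j)+\delta_1\Big(\hat z_i\hat z_j-\frac{k_ik_j}{W}\Big)+p_ip_j\Delta\,,\\
\sum_\lambda\delta_\lambda\,\epsilon_i\,\bm k\cdot\eps=\frac{k_i\delta_1}{W}-p_i\Delta_1\,,\qquad
\sum_\lambda\delta_\lambda(\bm k\cdot\eps)^2=\Delta_1+\delta_w-\frac{\delta_1}{W}\,.
\end{gathered}
\ee
We square Eq.~\eqref{A} and use $q_z^2=2(W-k_zk_z')-s-s'$, $s\Delta=\delta_1-\delta_0$ and $P\Delta=\delta_1-\delta_0-\Delta_1$. Up to terms odd under $\bm k\leftrightarrow\bm k'$,
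\begin{align}
\sum\delta_\lambda\delta'_{\lambda'}\cA^2={}&2(W-k_zk_z')(\pp)^2\Delta\Delta'\notag\\
&+2\delta_0\Big\{q_z^2\Big(1-\frac{P'}{W}\Big)\delta_1'-q_z^2\Delta_1'+(\pp)^2\Delta'\Big\}\notag\\
&+\delta_1\Big\{X_*\delta_1'+\frac{s\,\delta_w'+(4q_zk_z\,\pp+s)\Delta_1'}{2W}-2\Big(1+\frac{q_z^2}{W}\Big)(\pp)^2\Delta'\Big\}\,,
\label{split}
\end{align}
where
\be
X_*=q_z^2\Big[2-\frac{Q+k_z^2+k_z'^2}{W}+\frac{D^2}{4W^2}\Big]-\frac{1}{2W}\,.
\ee
Integrating Eq.~\eqref{split} with the measure $d^3k\,d^3k'/(\pi^2D^2)$ gives
\be
\tfrac43h=f_d+f_w+f_{00}+f_{01}+f_{11}\,.
\ee
Here $f_d$ comes from the first line and $f_w$ from the $\delta_w'$ terms of the other two lines. The $f_{\alpha\beta}$ come from their $\delta_\alpha\delta_\beta'$ terms, with both orderings included in $f_{01}$. Thus
\be
C=\frac{9}{4\pi^2}\sum_iK_i\,,\qquad K_i={\rm FP}\!\int_0^\infty d\omega\,f_i\,.
\ee

\subsection{Terms with two spherical shells}

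A term $\delta_\alpha\delta_\beta'X$ contributes $\int dQ\,\bar X/D^2$, with $Q$ running between $(|\bm k|\mp|\bm k'|)^2$. The bar denotes an average over the direction $(\theta,\psi)$ of $\hat{\bm z}$ at fixed $\bm k,\bm k'$. If $k_L$ and $k_T$ are the components of $\bm k$ along and across $\bm k'$, then
\be
\begin{gathered}
k_z'=|\bm k'|\cos\theta\,,\qquad p'=|\bm k'|\sin\theta\,,\\
k_z=k_L\cos\theta+k_T\sin\theta\cos\psi\,,\qquad\pp=p'(k_L\sin\theta-k_T\cos\theta\cos\psi)\,.
\end{gathered}
\ee

For $f_{00}$ we find $\bar X=-4W/3+Q-Q^2/4W$ on $0<Q<4W$. In analytic regularization, which yields the finite part, the $\omega$ integral can be done first:
\be
K_{00}=-\frac{17}{18}\int_0^\infty\frac{Q^{3/2}\,dQ}{(1+Q)^2}=-\frac{17}{18}\,\Gamma\Big(\frac52\Big)\Gamma\Big(-\frac12\Big)=\frac{17\pi}{12}\,.
\label{K00}
\ee

The other two terms require $\omega>1$. We put
\be
\omega=\cosh\eta\,,\qquad a=\sinh\eta\,,\qquad c_\eta=\frac{\eta}{\sinh\eta\cosh\eta}\,.
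\ee
The only non-polynomial average over $\hat{\bm z}$ is that of $1/(1+Z\sin^2\theta)$, which equals $c_\eta$.

For $f_{01}$ we have $D=2\omega d$ with $d=\omega-a\,\hat{\bm k}\cdot\hat{\bm k}'$. The angular averages of $1/d^2$ and $1/d$ are $1$ and $\eta/a$. With $\beta=(\eta\coth\eta-1)/Z$, the $\delta_0\delta_1'$ and $\delta_1\delta_0'$ terms give the two brackets in
\be
f_{01}=\frac{2a^3}{\omega}\Big\{\Big[\frac23-\frac{13\beta}{15}-\beta^2-\frac{2-4\beta}{15W}\Big]+\Big[\frac23-\frac{7\beta}{15}+\frac{3\beta-4}{45W}\Big]\Big\}\,.
\ee
Using $d\omega=a\,d\eta$, we obtain
\begin{align}
K_{01}&={\rm FP}\!\int_0^\infty d\eta\,\Big[-\frac{2\eta^2\omega}{a^2}+\frac{4\eta}{a}+\frac{2\eta a}{3\omega^2}-\frac{16}{9\omega}+\frac{2}{9\omega^3}-\frac{8\eta a}{3}+\frac{8a^2\omega}{3}-\frac{4\omega}{9}\Big]\notag\\
&=-\pi^2+\pi^2+\frac\pi3-\frac{8\pi}{9}+\frac{\pi}{18}=-\frac\pi2\,.
\label{K01}
\end{align}
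The last three terms of the integrand have zero finite part.

For $f_{11}$,
\be
X=X_*+\frac{1}{P'+1}\Big[\frac12-\frac{(k_z-2q_z\,\pp)^2}{2W}-2(\pp)^2\Big]\,.
\ee
Its average is
\be
\bar X=\frac{QD^2}{12W^2}+\sum_{n=0}^4(X_n+c_\eta N_n)\Big(\frac{Q}{2Z}\Big)^n\,,
\ee
with the coefficients
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
n&X_n&N_n\\\hline
0&2-\frac43Z&-2\\
1&2Z-\frac{10}{3}-\frac{1}{6W}&2Z+3+\frac{1}{2W}\\
2&\frac{11}{3}-\frac53Z+\frac{73}{12W}&-Z-\frac{15}{2}-\frac{9}{4W}\\
3&-\frac{17}{3}-\frac{43}{3W}&2Z+17+\frac3W\\
4&\frac{37}{12}-\frac16Z+\frac{17}{3W}&-Z-\frac{31}{4}-\frac1W
\end{array}
\]
The integral over $0<Q<4Z$ is elementary. With $\Lambda=\ln(1+4Z)$, it can be written as
\be
f_{11}=\frac{d\Phi}{d\omega}+c_\eta\Big[-\frac{25}{16}\Lambda-\frac{73}{12}-\frac{2}{3W}+\frac{127\,W}{6(1+4Z)}\Big]+\frac{41}{6(1+4Z)}\,,
\ee
as one verifies by differentiating
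\begin{align}
\Phi={}&\frac\eta a\Big[\frac{5}{4Z^2}+\frac{7}{4Z}-\frac{31}{12}-\frac{\Lambda}{16}\Big(\frac{5}{Z^3}+\frac{17}{Z^2}-\frac3Z+41\Big)\Big]\notag\\
&+\omega\Lambda\Big[\frac{5}{16Z^3}+\frac{41}{48Z^2}-\frac{35}{48Z}+\frac ZW\Big]\notag\\
&-\omega\Big[\frac{4W+5}{9}+\frac{11}{12Z}+\frac{5}{4Z^2}+\frac{34}{9W}+\frac{2}{9W^2}\Big]\,.
\end{align}
The function $\Phi$ tends to $-97/12$ as $\omega\to1$ and has no constant term at infinity. In terms of Catalan's constant $G$,
\be
\int_0^\infty\frac{\eta\,da}{W}=2G\,,\qquad\int_0^\infty\frac{\eta\,da}{W^2}=G-\frac12\,,\qquad\int_0^\infty\frac{\eta\,da}{1+4a^2}=\frac{2G}{3}\,.
\ee
Since $c_\eta\,d\omega=\eta\,da/W$, we arrive at
\be
K_{11}=-\frac{25}{16}U+\frac{23}{18}G+\frac{101}{12}+\frac{41\ln(2+\sqrt3)}{12\sqrt3}\,,
\label{K11}
\ee
where
\be
U=\int_0^\infty d\eta\,\frac{\eta\,\ln(1+4\sinh^2\eta)}{\cosh\eta}\,.
\ee

\subsection{Terms with one light-cone shell}

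On the support of $\delta_\alpha\delta_w'$, introduce $\zeta=|q_z|$, the Euclidean vector $\bm L=(\bm p,\zeta)$, and $R_\alpha=\bm L^2+\alpha$. Then
\be
\omega=\frac{R_\alpha}{2\zeta}\,,\qquad s=R_\alpha-\zeta^2\,,\qquad q_zk_z=\frac{R_\alpha}{2}-\zeta^2\,,\qquad D=(\bm L-\bm p')^2+1\,,
\ee
and $\int d\omega\,dk_z\,dk_z'\,\delta_\alpha\delta_w'=\int_0^\infty d\zeta/R_\alpha$. With $\ell=p'$ and $L_1=p\cos\phi$, Eq.~\eqref{split} gives the convergent integral
\be
K_w=\int_0^\infty\frac{2\ell\,d\ell}{1+\ell^2}\,H(\ell)\,,
\ee
\be
H=\int\frac{d^3L}{\pi D^2}\Big[\frac{\zeta^2+L_1^2}{R_0}-\frac{L_1^2}{R_1}+\frac{\zeta^2\ell(\ell-2L_1)}{R_1^2}-\frac{\zeta^4(\ell-2L_1)^2}{R_1^3}\Big]\,.
\ee
The third term is odd under $\bm L\to\bm p'-\bm L$ and drops out. In the others we introduce a Feynman parameter $u$, with $M_\alpha^2=u(1-u)\ell^2+u+(1-u)\alpha$. After symmetrizing the last term in $u\leftrightarrow1-u$ and integrating it by parts,
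\begin{align}
\frac4\pi H&=\int_0^1du\,\Big[\frac{4u}{M_0}+\frac{2u^3\ell^2}{M_0^3}-\frac{2u}{M_1}-\frac{2u^3\ell^2}{M_1^3}-\frac{3(1-2u)^2}{4M_1}\Big]\notag\\
&=-2\,\frac{(1+\ell^2)\arctan\ell-\ell}{\ell^3}+\frac{4}{\ell^2+4}+\frac{13}{8}{\cal T}-\frac{3({\cal T}-1)}{2\ell^2}\,,
\end{align}
where ${\cal T}=(2/\ell)\arctan(\ell/2)$. Integrating the four terms in order gives
\be
K_w=\frac\pi2\Big[-2+\frac43\ln2+\frac{13}{8}Y-\frac32(1+\ln2-Y)\Big]\,,\qquad
Y=2\int_0^\infty\frac{\arctan(\ell/2)}{1+\ell^2}\,d\ell\,.
\label{Kw}
\ee

\subsection{The remaining term in position space}

For $\omega>0$, $-\pi\Delta$ is the imaginary part of the retarded function
\be
\frac{1}{s(s-P-1)}-\frac{1}{s(s-P)}\,.
\ee
Let $f(t,\bm r)$ be its Fourier transform, and put $\tau^2=t^2-z^2$ and $\sigma^2=t^2-r^2$. The retarded Klein--Gordon function is $(2\pi)^{-1}\partial_{\tau^2}[\Theta(t-r)J_0(\sqrt\alpha\,\sigma)]$. On functions of $\tau^2$ we have $\partial_t^2-\partial_z^2=4\partial_{\tau^2}\tau^2\partial_{\tau^2}$. Since $f$ vanishes outside the light cone,
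\be
(\partial_tf,\,\partial_zf)=\frac{(t,-z)}{4\pi\tau^2}\,\chi\,,\qquad\chi=\Theta(t-r)\,[J_0(\sigma)-1]\,.
\ee
The factor $W-k_zk_z'$ in Eq.~\eqref{split} selects the combination $(\partial_tf)^2-(\partial_zf)^2$, and $1/D^2$ transforms to $e^{-r}/8\pi$. Parseval's theorem then gives
\be
K_d=\frac12\,{\rm FP}\!\int dt\,d^3r\,\frac{e^{-r}}{\tau^2}\sum_{i,j=x,y}(\partial_i\partial_j\chi)^2\,,
\ee
where
\be
\partial_i\partial_j\chi=-r_ir_j\,\delta(\sigma^2)+\Theta(t-r)\Big[\delta_{ij}\frac{J_1(\sigma)}{\sigma}+r_ir_j\frac{J_2(\sigma)}{\sigma^2}\Big]\,.
\ee

The products of distributions are defined by the frequency cutoff. The squared delta function contributes the constant $2/3$ to $f_d(\omega)$ and has no finite part. In the cross term the step function takes its midpoint value, which gives
\be
-\frac12\int d^3r\,\frac{e^{-r}}{2r}\Big(\frac12+\frac{r_\perp^2}{8}\Big)=-\pi\,.
\ee
Inside the cone we set $t=\sigma\cosh\eta$ and $r=\sigma a$, use $2J_1/\sigma=J_0+J_2$, and average over directions. The result is
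\be
K_d=-\pi+2\pi{\cal E}\,,
\label{Kd}
\ee
\be
{\cal E}=\int_0^\infty d\eta\,a^2\int_0^\infty\sigma\,d\sigma\,e^{-a\sigma}\Big[\frac{c_\eta}{2}(J_0^2+J_2^2)+J_0J_2+\frac23a^2J_2^2\Big]\,.
\ee
The $\sigma$ integral reduces to complete elliptic integrals ${\bf K},{\bf E}$ of modulus $k=2/\sqrt{4+a^2}$:
\be
{\cal E}=\int_0^\infty d\eta\,a^2\Big[1-\frac{2a({\bf K}-{\bf E})}{\pi k}+(c_\eta-1)(e_1-e_2)+\frac23a^2(e_1-2e_2)\Big]\,,
\label{E}
\ee
with $e_1=k{\bf E}/(\pi a)$ and $e_2=a[(2-k^2){\bf K}-2{\bf E}]/(\pi k)$.

\subsection{The coefficient}

At large $\omega$, dropping terms that tend to zero,
\be
\begin{gathered}
f_{00}\to-\tfrac43W+\ln4W-\tfrac53\,,\qquad f_{01}\to\tfrac83W-\tfrac43\ln4W-\tfrac{16}{9}\,,\\
f_{11}\to-\tfrac43W+\ln4W+\tfrac{13}{9}\,,\qquad f_d\to\tfrac23\,,\qquad f_w\to0\,.
\end{gathered}
\ee
The powers cancel, and the sum is $\frac43(\ln2\omega-1)$, as anticipated. Recovering Eq.~\eqref{LO}, including its constant, is a check on the decomposition.

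Adding Eqs.~\eqref{K00}, \eqref{K01}, \eqref{K11}, \eqref{Kw} and \eqref{Kd}, we obtain
\be
C=\frac{9}{4\pi^2}\Big[\frac{25}{16}(\pi Y-U)+2\pi{\cal E}+\frac{23G}{18}+\frac{101}{12}+\frac{41\ln(2+\sqrt3)}{12\sqrt3}-\frac{\pi(22+\ln2)}{12}\Big]\,.
\label{Cexact}
\ee
This expression is exact. We evaluated its three one-dimensional integrals by hand. Two of them have simple series,
\be
Y=\ln2\,\ln3+\sum_{n\ge0}\frac{4^{-n}}{(2n+1)^2}\simeq1.7922\,,\qquad
U=\frac{\pi^3}{4}+2\sum_{n\ge1}\frac{u_n}{(2n+1)^2}\simeq7.6276\,,
\ee
where $\sum_nu_nx^n=\ln(1-x+x^2)/(1+x)$. At $\eta=\frac12,1,\dots,4$, the integrand of Eq.~\eqref{E} equals
\[
0.1088,\quad0.2312,\quad0.2397,\quad0.1562,\quad0.0769,\quad0.0331,\quad0.0134,\quad0.0053,
\]
and beyond this it falls as $(2\eta+8)e^{-2\eta}$. The trapezoidal sum is $0.4340$. Near $\eta=0$ the integrand is $\eta^2-\frac2\pi\eta^3[\ln(8/\eta)-1]$, and the corresponding endpoint correction adds $0.0008$. Hence ${\cal E}\simeq0.4348$ and
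\be
C\simeq1.335\,.
\ee

This value cannot be read off from earlier results. In the same normalization, keeping $m$ unexpanded in the free-gluon formula gives $21/8\pi\simeq0.836$, while the full NLO coefficient at $B=0$ is $2.330$~\cite{CHM}. Replacing $m_D$ by $m$ in the $B=0$ gluonic result is correct at leading order~\cite{FHYY}, but it fails at NLO because the soft modes are different.

\section{Implications for the drag anisotropy}
\label{sec:aniso}

Unlike $E_z$, the transverse electric field couples linearly to the chiral magnetic wave. From Eq.~\eqref{modes}, the one-mode contribution is
\be
\kappa_\perp\simeq\frac{g^2C_RT}{2}\int^{p^2\sim eB}\frac{d^2p}{(2\pi)^2}\,\frac{m^2}{p^2+m^2}\simeq\frac{g^2C_RTm^2}{8\pi}\ln\frac{1}{\alpha_s}\,.
\ee
This is the leading logarithm of Ref.~\cite{FHYY}, and it does not rely on $m\ll T$. The drag coefficients are $\eta_{\parallel,\perp}=\kappa_{\parallel,\perp}/2M_QT$, where $M_Q$ is the heavy quark mass. To leading logarithmic accuracy in $\kappa_\perp$,
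\be
\frac{\eta_\parallel}{\eta_\perp}=\frac{8\pi^2N_c}{9T_RQ_{\rm em}}\,\frac{T^2}{eB}\,\frac{F(m/T)}{\ln(1/\alpha_s)}\,.
\ee
The scaling $T^2/eB$, on which the elliptic flow scenario of Ref.~\cite{FHYY} rests, thus continues through $\alpha_seB\sim T^2$ and beyond. Free-gluon scattering would instead predict a crossover to $(T^2/eB)^3$.

For three flavors and $\alpha_s=0.3$, Eq.~\eqref{LO} is already negative at $eB\simeq9\,T^2$. At such couplings there is no room for both $eB\gg T^2$ and $m\ll T$. The function \eqref{F} is positive for all $m/T$. However, the omitted $O(g^2)$ corrections need not be small at this coupling, and we do not claim a quantitative prediction for heavy ion collisions.

\section{Summary}
\label{sec:summary}

We have determined $\kappa_\parallel$ at order $\alpha_s^2$ for a static heavy quark in a plasma of massless LLL quarks and gluons, for any value of $\alpha_seB/T^2$. The anomaly makes the longitudinal chromoelectric field a massive field with a purely gluonic source. The resummed calculation then reduces to the single amplitude \eqref{A}.

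For $m\ll T$ we found the NLO term $1.335\,m/T$ in $F$. For $m\gg T$ we found the plateau $F_\infty\simeq0.817$, produced by backscattering of colored chiral magnetic waves, and showed that $F$ has a minimum at finite $m/T$. We have not located this minimum or tabulated $F$ between the two limits; doing so requires only a quadrature of Eqs.~\eqref{F} and \eqref{h}. Extending the method to moving heavy quarks and to the subleading terms of $\kappa_\perp$ remains open.

\end{document}
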